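\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\V}{\mathbb V}
\newcommand{\LL}{\mathbb L}
\newcommand{\HH}{\mathbb H}
\newcommand{\one}{\mathbf 1}
\newcommand{\ca}{\mathcal A}
\newcommand{\cc}{\mathcal C}
\newcommand{\cd}{\mathcal D}
\newcommand{\cl}{\mathcal L}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Mp}{Mp}
\DeclareMathOperator{\Sym}{Sym}
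\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\DM}{DM}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\real}{real}

\begin{document}

\title[Motives for Siegel modular threefolds]{Chow--K\"unneth decomposition for universal families over Siegel modular threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct complete Chow--K\"unneth decompositions, and prove the standard conjectures, for the toroidal compactifications of all fibre powers of the universal abelian surface over an infinite family of Siegel modular threefolds. The polarization may be of any type $(1,t)$, and the level is arbitrary at the primes congruent to $1$ modulo $4$. The intersection cohomology of these threefolds is not concentrated in the middle degree. We show that the part outside the middle degree is algebraic, using Humbert surfaces with coefficients and a vanishing theorem for vector valued Siegel modular forms of weight one.
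\end{abstract}

\maketitle

\section{Introduction}

This paper is about absolute Chow--K\"unneth decompositions for families of abelian varieties over a Shimura variety which has cohomology outside the middle degree. We begin by recalling the problem.

Let $Y$ be a smooth projective complex variety of dimension $d$. Murre \cite{Mu2} conjectured that the diagonal is a sum
$$
\Delta_Y=\pi_0+\dots+\pi_{2d}\in CH^d(Y\times Y)_\Q
$$
of orthogonal idempotents, where $\pi_i$ acts on cohomology as the projection onto $H^i(Y,\Q)$. Such a {\sl Chow--K\"unneth decomposition} refines Grothendieck's standard conjecture $C$. The standard conjecture $B$ asks that the inverses of the hard Lefschetz isomorphisms be algebraic. Over $\C$ it implies the other standard conjectures for $Y$, including the equality of homological and numerical equivalence \cite{Kl}.

Chow--K\"unneth decompositions exist for surfaces \cite{Mu1} and for abelian varieties \cite{DM}. Modular families supply further examples. Building on the work of Scholl \cite{Sc}, Gordon, Hanamura and Murre \cite{GHM} treated compactified families over modular curves and Hilbert modular varieties. They first decompose the motive relative to the base. A vanishing theorem then shows that each non--constant irreducible local system has intersection cohomology in one degree only, so that its relative projector is already an absolute one.

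Miller, M\"uller-Stach, Wortmann, Yang and Zuo \cite{MMWYZ} asked what can be done when this vanishing fails. For the universal abelian threefold over one Picard modular surface they obtained the projectors $\pi_i$ with $i\ne4,5,6$, assuming the motivic decomposition conjecture of Corti and Hanamura \cite{CH}. Miller \cite{Mi} then studied Shimura surfaces for which the vanishing does hold. Wildeshaus constructed intersection motives in great generality \cite{Wi1}, and analysed them for regular coefficients over Picard surfaces \cite{Wi3} and Siegel threefolds \cite{Wi2}. A universal family always involves non--regular coefficients as well, and these are the ones which have cohomology in several degrees.

We solve the problem for an infinite family of Siegel threefolds and all fibre powers at once. Let $\iota:\SL_2\to\Sp_4$ be the embedding given by the first pair of symplectic basis vectors. For a prime $p$ put
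$$
I_p=\left\{\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\SL_2(\Z_p)\ :\ c\in2p\,\Z_p\right\}.
$$

\begin{defi}\label{adm}
A congruence subgroup $\Gamma\subset\Sp_4(\Q)$ is {\sl admissible} if, for every prime $p\not\equiv1\bmod4$, its closure in $\Sp_4(\A_f)$ contains $\iota(gI_pg^{-1})$ for some $g\in\GL_2(\Q_p)$.
\end{defi}

The following groups are admissible:
\begin{itemize}
\item the groups of $(1,t)$--polarized abelian surfaces, with or without canonical level structure, for every $t$;
\item $\Gamma_0(N)$ for squarefree $N$;
\item $\Gamma(N)$, if $N$ is divisible neither by $4$ nor by a prime $p\equiv3\bmod4$.
\end{itemize}
One may add any level structure at the primes $p\equiv1\bmod4$. In particular every admissible group has neat admissible subgroups of finite index.

\begin{theorem}\label{MT}
Let $\Gamma$ be neat and admissible, let $\ca\to X=\Gamma\backslash\HH_2$ be the universal abelian surface, and let $m\ge0$. Let $Y$ be any smooth projective toroidal compactification of the fibre power $\ca^m$. Then
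\begin{enumerate}
\item $Y$ has a Chow--K\"unneth decomposition;
\item $Y$ satisfies the standard conjecture $B$, hence all the standard conjectures.
\end{enumerate}
\end{theorem}

All projectors are obtained, and the motivic decomposition conjecture is not assumed. The proof also gives a Chow motive for $IH^3$ with arbitrary coefficients, including the non--regular ones which carry scalar valued Siegel cusp forms (Corollary \ref{cor}).

Besides the classes from the compact dual, there are two kinds of classes below the middle degree. Those of the first kind are holomorphic modular forms of weight $\Sym^j\otimes\det$, and we show that admissible groups have no such forms. The argument extends those of Skoruppa \cite{Sk}, Ibukiyama--Skoruppa \cite{IS} and Ibukiyama \cite{Ib} for forms of weight one. Those of the second kind are Saito--Kurokawa classes. They do not vanish, but they are algebraic. This goes back to Weissauer \cite{We} for constant coefficients. See \cite{BMM,BLMM} for general orthogonal groups and \cite{Pe} for level one. We follow the method of \cite{BMM} and give the argument in the form we need, with coefficients and with the residual classes included. Our treatment of the boundary is a variant of Wildeshaus's theory of motives of abelian type \cite{Wi1}.

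We do not reach all levels. For general $\Gamma$ there are forms of the first kind, given by binary theta series, and we cannot construct the cycles they call for (Remark \ref{limit}). Classes of the same nature occur on Picard modular surfaces, which we do not treat.

The paper is organized as follows. Section 2 introduces the threefolds and their special cycles, and section 3 collects what we need about motives. In section 4 we decompose the motive of $Y$ over the Satake compactification. Section 5 contains the vanishing theorem, and section 6 determines the intersection cohomology below the middle degree. Theorem \ref{MT} is proved in section 7.

\section{The Siegel modular threefold}\label{sec:X}

Varieties are over $\C$, and cycles and cohomology have rational coefficients unless stated otherwise.

Let $V=\Q^4$ with its standard symplectic form, and let $G=\Sp(V)$. Let $\Gamma\subset G(\Q)$ be a congruence subgroup, with closure $\widehat\Gamma\subset G(\A_f)$. We call $\Gamma$ neat if $\widehat\Gamma$ is the intersection of $G(\A_f)$ with a neat compact open subgroup of $\GSp_4(\A_f)$, in the sense of \cite{Pi}. We assume this throughout. Then $X=\Gamma\backslash\HH_2$ is a smooth quasi--projective threefold. Its Satake compactification $X^*$ is obtained by adding finitely many modular curves and points.

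A $\Gamma$--stable lattice in $V$ defines a polarized abelian scheme $\ca\to X$. Let $p:\ca^m\to X$ be its $m$--th fibre power. For $\lambda=(\lambda_1\ge\lambda_2\ge0)$ let $V_\lambda$ be the irreducible representation of $G$ of highest weight $\lambda$, and let $\V_\lambda$ be the associated local system. The local system $R^wp_*\Q$ comes from $\Lambda^w(V^{\oplus m})$, so it is a sum of systems $\V_\lambda$ with $\lambda_1\le m$. Multiplication by an integer $n>1$ acts on it by $n^w$. This gives decompositions
\begin{equation}\label{leray}
Rp_*\Q=\bigoplus_wR^wp_*\Q[-w],\qquad H^k(\ca^m)=\bigoplus_{i+w=k}H^i(X,R^wp_*\Q).
\end{equation}
They are compatible with cup products, with base change and with Gysin maps on the base.

The primitive part $W$ of $\Lambda^2V$ is a quadratic space of signature $(3,2)$ with $G=\operatorname{Spin}(W)$, and $\HH_2$ is the space of negative planes in $W_\R$. The representation $V_{a,a}$ is the harmonic part of $\Sym^aW$. For $x\in W$ we write $x^{[a]}$ for the harmonic projection of $x^a$.

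If $(x,x)>0$, the planes orthogonal to $x$ form a divisor $D_x\subset\HH_2$. Its quotient $Z_x$ by the stabilizer of $x$ in $\Gamma$ is a smooth surface, finite over $X$, whose image is a Humbert surface. The vector $x^{[a]}$ is a flat section of $\V_{a,a}$ over $Z_x$. We call its Gysin image
$$
[Z_x,x^{[a]}]\in H^2(X,\V_{a,a})
$$
a {\sl Humbert class}.

\begin{lemma}\label{humbert}
Under \eqref{leray}, the following are classes of algebraic cycles on $\ca^m$:
\begin{enumerate}
\item the elements of $H^0(X,R^wp_*\Q)$;
\item the images of Humbert classes under morphisms $\V_{a,a}\to R^wp_*\Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (2). The morphism comes from a $G$--equivariant map, because $\Gamma$ is Zariski dense. So the image $\xi\in\Lambda^w(V^{\oplus m})$ of $x^{[a]}$ is fixed by the stabilizer $G_x$. Over $\C$ this group is $\SL_2\times\SL_2$, and $V$ is the sum of its two standard representations.

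By Weyl's first fundamental theorem the $G_x$--invariants in $\Lambda^*(V^{\oplus m})$ are generated in degree two. In that degree they are $(\Lambda^2V)^{G_x}\otimes\Sym^2\Q^m$. The first factor is spanned by $x$ and the polarization, and both have type $(1,1)$ along $D_x$. Hence the invariants of degree two are spanned by classes of symmetric rigidified line bundles on $\ca^m\times_XZ_x$. These classes lie in the summand $H^0(Z_x,R^2p_*\Q)$. Therefore $\xi\in H^0(Z_x,R^wp_*\Q)$ is algebraic, and we push the cycle forward to $\ca^m$.

For (1) use $G$ and $X$ in place of $G_x$ and $Z_x$.
\end{proof}

Finally, let $M_{j,1}(\Gamma)$ be the space of Siegel modular forms of weight $\Sym^j\otimes\det$. Its elements are the functions $F(\tau;x)$, holomorphic in $\tau\in\HH_2$ and homogeneous polynomials of degree $j$ in $x\in\C^2$, such that
\begin{equation}\label{modular}
F(\gamma\tau;x)=\det(C\tau+D)\,F\bigl(\tau;{}^t(C\tau+D)x\bigr),\qquad \gamma=\begin{pmatrix}A&B\\C&D\end{pmatrix}\in\Gamma.
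\end{equation}

\section{Chow motives and the conjectures of Murre and Grothendieck}

\subsection{Absolute motives}
We use contravariant Chow motives and write $\LL$ for the Lefschetz motive. A class in $H^{2r}(M)$ is {\sl algebraic} if it is the class of a morphism $\LL^r\to M$. In odd degree only $0$ is algebraic.

We say that $M$ is {\sl good of degree $c$} if its cohomology is concentrated in degree $c$ and some morphism $M^\vee\otimes\LL^c\to M$ is an isomorphism on cohomology. For example $\LL^r$ is good of degree $2r$, and a motive without cohomology is good of every degree.

\begin{lemma}\label{criterion}
If $h(Y)$ is a direct sum of good motives, then $Y$ has a Chow--K\"unneth decomposition and satisfies the standard conjecture $B$.
\end{lemma}

\begin{proof}
Let $d=\dim Y$, and assign degree $d$ to the summands without cohomology. Let $h^i$ be the sum of the summands of degree $i$. The projectors onto the $h^i$ form a Chow--K\"unneth decomposition.

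By Poincar\'e duality $(h^i)^\vee\otimes\LL^d$ is a summand of $h(Y)$ with cohomology $H^{2d-i}(Y)$. As $h^i$ is good, some algebraic correspondence induces an isomorphism $H^{2d-i}(Y)\to H^i(Y)$. The existence of such correspondences for all $i\le d$ is equivalent to conjecture $B$ by \cite[Theorem 2.9]{Kl}.
\end{proof}

\begin{lemma}\label{split}
Let $M$ be a Chow motive and $c$ an integer. Assume that
\begin{enumerate}
\item there are morphisms $M\to M^\vee\otimes\LL^c$ and $M^\vee\otimes\LL^c\to M$ which are isomorphisms on cohomology;
\item all classes in $H^i(M)$ with $i\ne c$ are algebraic.
\end{enumerate}
Then $M$ is the sum of a good motive of degree $c$ and of powers of $\LL$.
\end{lemma}

\begin{proof}
A homogeneous basis of $\bigoplus_{i\ne c}H^i(M)$ gives a morphism $\alpha:T\to M$, where $T$ is a sum of powers of $\LL$. By (1) and (2) the dual basis in $H^*(M^\vee)$ is algebraic too. It gives $\beta:M\to T$ such that $\beta\alpha$ is the identity on cohomology. Since $\End(T)$ acts faithfully on cohomology, $\beta\alpha=\mathrm{id}_T$. Thus $M=T\oplus M'$ with $H^*(M')=H^c(M)$. The second morphism in (1) induces a morphism $M'^\vee\otimes\LL^c\to M'$ which is an isomorphism on cohomology.
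\end{proof}

\subsection{Relative motives}
Let $\DM(S)$ be the category of constructible motives over $S$ with rational coefficients \cite{CD}. It has the six operations and a duality $D$, and we put $\LL=\one(-1)[-2]$. If $Z$ is an irreducible variety, then $\DM(\C(Z))$ is the colimit of the categories $\DM(U)$ over the dense open subsets $U\subset Z$. We use this to spread out objects and morphisms. The Betti realization
$$
\real:\DM(S)\to D^b_c(S(\C),\Q)
$$
commutes with the six operations \cite{Ay}. For $S=\operatorname{Spec}\C$ its cohomology groups carry functorial mixed Hodge structures \cite{Hu}.

We use the following properties of the Chow weight structure \cite{He,Bo2}.
\begin{itemize}
\item Weights are bounded, and the shift $[1]$ raises them by one. There are no non--zero morphisms from weights $\le n$ to weights $\ge n+1$. Every $M$ fits into a {\sl weight triangle} $M_{\le n}\to M\to M_{\ge n+1}$.
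\item The functors $f^*$ preserve weights $\le0$, and the functors $f^!$ preserve weights $\ge0$. Proper direct images, twists by $\LL$, and restriction to open sets or generic points preserve both bounds. Duality exchanges them.
\item The unit has weight zero on a smooth variety. Over a field, the objects of weight zero are the Chow motives.
\end{itemize}
Let $S'\subset S$ be open, with closed complement $i$. If $M$ has weights $\le0$ and $M'$ has weights $\ge0$, then $\Hom(i^*M,i^!M'[1])=0$. By localization,
\begin{equation}\label{extend}
\Hom(M,M')\longrightarrow\Hom(M|_{S'},M'|_{S'})\quad\text{is surjective.}
\end{equation}

\subsection{Motives of abelian type}
Let $k$ be the function field of a complex variety, and let $B$ be an abelian variety over $\bar k$. Let $\cd(k,B)\subset\DM(k)$ consist of the motives which, over $\bar k$, lie in the thick subcategory generated by the $h(B^n)\otimes\LL^r$. It is stable under duality.

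A motive is a summand of the direct image of its pullback to any finite extension. Hence $\cd(k,B)$ is generated by the Chow motives $h(B'^n)\otimes\LL^r$, where $B'$ is a model of $B$ over a finite extension of $k$ and $B'^n$ is regarded as a $k$--variety. Let $\cc(k,B)$ consist of the summands of finite sums of these generators. By \cite[\S\S4.3, 5.2]{Bo1} the weight structure restricts to $\cd(k,B)$, with heart $\cc(k,B)$.

We call an object of $\cc(k,B)$ {\sl simple} if it is simple modulo numerical equivalence. By its cohomology we mean the graded local system obtained by spreading it out.

\begin{lemma}\label{abelian}
\begin{enumerate}
\item Every endomorphism of an object of $\cd(k,B)$ is annihilated by a non--zero polynomial over $\Q$.
\item If a morphism $\psi$ in $\cc(k,B)$ is non--zero on cohomology, then the identity of some simple object factors through $\psi$.
\item A simple object $N$ has cohomology in exactly one degree $w$, and $N\cong N^\vee\otimes\LL^w$.
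\end{enumerate}
\end{lemma}

\begin{proof}
In $\cc(k,B)$ homological and numerical equivalence agree \cite{Li}, and numerically trivial endomorphisms are nilpotent \cite{Ki}. The numerical quotient is semisimple with finite--dimensional morphism spaces \cite{Ja}. Idempotents and inverses therefore lift from the numerical quotient. This proves (2), and it proves (1) for objects of $\cc(k,B)$.

For (1) in general we use induction on the length of the interval of weights. An endomorphism $u$ of $M$ extends to an endomorphism $(u',u,u'')$ of a weight triangle $M'\to M\to M''$. Suppose that $q'(u')=0$ and $q''(u'')=0$. Then $q''(u)$ factors through $M'\to M$, so $q'(u)q''(u)=0$.

For (3), recall that the K\"unneth projectors and the Lefschetz decomposition of an abelian variety are algebraic \cite{Kl}. So $N$ is, up to a twist, a summand of some $h^i(B'^n)$. The polarization of this motive is algebraic, and it is non--degenerate on every Hodge substructure. It induces a non--zero morphism between the simple numerical motives $N$ and $N^\vee\otimes\LL^w$. This is an isomorphism numerically, hence an isomorphism.
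\end{proof}

\section{The universal abelian scheme and its compactification}\label{sec:compact}

\subsection{The fibres over the boundary}
The variety $\ca^m$ is a component of a mixed Shimura variety for $\GSp_4\ltimes V^{\oplus m}$. We refer to \cite[Chapters 6, 7, 9 and Theorem 12.4]{Pi} and \cite[Chapter VI]{FC} for its toroidal compactifications. Smooth projective ones exist. We fix one of them, $Y$, of dimension $d=2m+3$. The map $p$ extends to
$$
f:Y\longrightarrow X^*,\qquad f^{-1}(X)=\ca^m .
$$
We need only the following description of the boundary strata, up to finite covers. Over a point stratum of $X^*$ they are tori. Over a modular curve in $X^*$ they are torsors under split tori over an abelian scheme, which is isogenous to the $(m+1)$--st power of the universal elliptic curve.

For a point $s$ of the scheme $X^*$, with residue field $k(s)$, define an abelian variety $B_s$ over $\overline{k(s)}$ as follows. It is the geometric fibre of $\ca$ if $s\in X$, the elliptic curve classified by $s$ if $s$ lies on a modular curve, and $0$ otherwise. Put $\cd_s=\cd(k(s),B_s)$ and $\cc_s=\cc(k(s),B_s)$. Let
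$$
P=f_*\one_Y\in\DM(X^*).
$$
It has weight zero, and $DP\cong P\otimes\LL^{-d}$.

\begin{lemma}\label{stalks}
Let $Q$ be a direct summand of $P$.
\begin{enumerate}
\item Let $i:Z\to X^*$ be an irreducible closed subvariety with generic point $s$. Then $(i^*Q)_s$ and $(i^!Q)_s$ belong to $\cd_s$.
\item For every open $S'\subset X^*$, each idempotent of $\End(Q|_{S'})$ lifts to an idempotent of $\End(Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By proper base change, $(i^*P)_s$ is the motive with compact supports of the fibre $Y_s$. It is a successive extension of the motives with compact supports of the strata. Over $\overline{k(s)}$ these lie in the thick subcategory generated by $B_s$. Indeed a torus torsor is an iterated complement of zero sections in line bundles, isogenous abelian varieties have isomorphic motives, and a quotient by a finite group gives a direct summand. The assertion for $i^!$ follows by duality.

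(2) We claim that every $u\in\End(Q)$ is algebraic over $\Q$. Let $S\subset X^*$ be closed and non--empty. By (1) and Lemma \ref{abelian}(1), a non--zero polynomial in $u|_S$ vanishes at a generic point of $S$, hence on a non--empty open subset. By noetherian induction another one vanishes on the complement. Their product annihilates $u|_S$, by the argument of Lemma \ref{abelian}(1) applied to the localization triangle. This proves the claim.

Now let $e$ be an idempotent over $S'$. By \eqref{extend} it is the restriction of some $u$. Idempotents lift along the surjection $\Q[u]\to\Q[e]$ of finite--dimensional commutative algebras.
\end{proof}

\subsection{Motivic decomposition}
We normalize the intersection complex $IC_Z(\cl)$ so that it restricts to $\cl$ in degree $0$.

\begin{defi}
A summand $Q$ of $P$ is {\sl elementary}, with support $Z$ and degree $w$, if $Z\subset X^*$ is an irreducible closed subvariety, with generic point $s$, and
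\begin{enumerate}
\item $Q$ vanishes on $X^*\setminus Z$;
\item $Q_s$ is a simple object of $\cc_s$;
\item $\real(Q)\cong IC_Z(\cl)[-w]$ for a local system $\cl$ on a dense open subset of $Z$.
\end{enumerate}
\end{defi}

\begin{prop}\label{decomp}
The motive $P$ is a finite direct sum of elementary summands and of a summand with zero realization.
\end{prop}

\begin{proof}
By the decomposition theorem \cite{BBD}, the realization of any summand of $P$ is a finite sum of shifted simple intersection complexes. So we can choose a decomposition of $P$ in which the number of summands with non--zero realization is maximal. Let $Q$ be one of these summands. Let $i:Z\to X^*$ be the support of one of the simple constituents of $\real(Q)$, and let $s$ be its generic point.

Consider the canonical morphism $\varphi:i^!Q\to i^*Q$. Its realization is an isomorphism on the chosen constituent. So it is non--zero on the cohomology of the stalk at a general closed point of $Z$.

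The motive $(i^!Q)_s$ has weights $\ge0$, and $(i^*Q)_s$ has weights $\le0$. By Lemma \ref{stalks} there are weight triangles in $\cd_s$
$$
N_1\to(i^!Q)_s\to M_{\ge1},\qquad M_{\le-1}\to(i^*Q)_s\to N_2
$$
with $N_1,N_2\in\cc_s$. Let $\psi:N_1\to N_2$ be the composite through $\varphi$.

We claim that $\psi$ is non--zero on cohomology. Spread out the two triangles and restrict them to a general closed point $x\in Z$. Choose $n$ such that $\varphi_x$ is non--zero on $H^n$. In the sense of Hodge theory, $H^n(M_{\ge1,x})$ has weights $>n$ and $H^n(M_{\le-1,x})$ has weights $<n$. Hence $H^n(N_{1,x})$ surjects onto $\operatorname{Gr}^W_n$ of the source of $\varphi_x$, and $\operatorname{Gr}^W_n$ of the target injects into $H^n(N_{2,x})$. The source has weights $\ge n$ and the target has weights $\le n$. By strictness $\operatorname{Gr}^W_n\varphi_x\ne0$, which proves the claim.

Lemma \ref{abelian}(2) now gives a simple $N\in\cc_s$ whose identity factors as
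$$
N\to(i^!Q)_s\xrightarrow{\ \varphi\ }(i^*Q)_s\to N.
$$
Spread this out over a dense open $U\subset Z$, and put $S'=X^*\setminus(Z\setminus U)$. By adjunction $i_*N_U$ is a direct summand of $Q|_{S'}$. By Lemma \ref{stalks}(2) we can write
$$
Q=Q'\oplus Q'',\qquad Q'|_{S'}\cong i_*N_U .
$$
Since $\real(Q')\ne0$, maximality forces $\real(Q'')=0$.

As $Q'$ vanishes outside $Z$, every constituent of $\real(Q)$ has support contained in $Z$. But $Z$ was the support of an arbitrary constituent, so all the supports equal $Z$. By Lemma \ref{abelian}(3) all constituents occur with the same shift. Thus $Q'$ is elementary.
\end{proof}

For an elementary $Q$ let $h(Q)$ be its direct image on $\operatorname{Spec}\C$. This is a summand of the Chow motive $h(Y)$, and
$$
H^{w+i}(h(Q))=IH^i(Z,\cl).
$$

\begin{lemma}\label{dual}
The motive $h(Q)$ satisfies condition (1) of Lemma \ref{split} with $c=w+\dim Z$.
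\end{lemma}

\begin{proof}
Both $Q$ and $DQ\otimes\LL^c$ have weight zero and vanish outside $Z$. Their stalks at $s$ are $Q_s$ and $Q_s^\vee\otimes\LL^w$, which are isomorphic by Lemma \ref{abelian}(3). Spread out this isomorphism and its inverse, and extend both to $X^*$ by \eqref{extend}. Their realizations are morphisms between intersection complexes on $Z$, with the same shift, which are isomorphisms on a dense open set. Hence the realizations are isomorphisms. Now take direct images.
\end{proof}

\section{Vanishing of modular forms of weight one}

\begin{theorem}\label{vanishing}
If $\Gamma$ is admissible, then $M_{j,1}(\Gamma)=0$ for all $j\ge0$.
\end{theorem}

We first prove a local statement, which explains Definition \ref{adm}.

\begin{lemma}\label{local}
Let $E/\Q_p$ be a ramified quadratic extension and let $c\in\Q_p^\times$. The Weil representation of $\SL_2(\Q_p)$ on the Schwartz space $\mathcal S(E)$, attached to the quadratic form $c\,N_{E/\Q_p}$, has no non--zero vector fixed by a $\GL_2(\Q_p)$--conjugate of $I_p$.
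\end{lemma}

\begin{proof}
Conjugating by $\GL_2(\Q_p)$, or changing the additive character, only changes $c$. The norm of a uniformizer $\varpi$ of $E$ has valuation one. So we may assume that the group is $I_p$, that the additive character has conductor $\Z_p$, and that $c$ is a unit. Let $\varpi^\delta\mathcal O_E$ be the different, and put $e=\operatorname{ord}_p(2p)$. For odd $p$ we have $\delta=e=1$, and for $p=2$ we have $\delta\ge2=e$.

Let $\Phi$ be a fixed vector. Invariance under the upper unipotent matrices in $I_p$ shows that $\Phi$ is supported on $\mathcal O_E$. Invariance under the lower ones shows that its Fourier transform is supported on $\varpi^{-e}\mathcal O_E$. Hence $\Phi$ is invariant under translation by the dual lattice $\varpi^{e-\delta}\mathcal O_E$, which contains $\mathcal O_E$. So $\Phi$ is a multiple of the characteristic function of $\mathcal O_E$.

For $u\in\Z_p^\times$ the element $\operatorname{diag}(u,u^{-1})\in I_p$ then multiplies $\Phi$ by $\chi_{E/\Q_p}(u)$. This quadratic character is ramified, so $\Phi=0$.
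\end{proof}

\begin{proof}[Proof of Theorem \ref{vanishing}]
Write $\mathbf e(z)=e^{2\pi iz}$ and $\tau=\left(\begin{smallmatrix}\tau_1&z\\z&\tau_2\end{smallmatrix}\right)$. Let $F\in M_{j,1}(\Gamma)$. By the Koecher principle
$$
F(\tau;x)=\sum_{T\ge0}a(T;x)\,\mathbf e(\tr T\tau),
$$
and the same holds for all translates of $F$ by $G(\Q)$. Put $e_2={}^t(0,1)$ and expand
$$
F(\tau;e_2)=\sum_{t\ge0}\phi_t(\tau_1,z)\,\mathbf e(t\tau_2).
$$
For elements of the Jacobi group, generated by $\iota(\SL_2)$ and the Heisenberg group, the second row of $C\tau+D$ is $(0,1)$. By \eqref{modular}, $F(\tau;e_2)$ therefore transforms under these elements of $\Gamma$ like a scalar form of weight one. So $\phi_t$ is a holomorphic Jacobi form of weight $1$ and rational index $t$, for $\Gamma_1=\iota^{-1}(\Gamma)$ and some lattice of translations.

We show that $\phi_t=0$ for $t>0$. The theta decomposition \cite[\S5]{EZ} reads
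$$
\phi_t=\sum_{v\in\Q}h_v(\tau_1)\,\mathbf e(tv^2\tau_1+2tvz).
$$
Here $v\mapsto h_v$ is periodic and supported on a lattice, and the $h_v$ are holomorphic modular forms of weight $1/2$ for a congruence subgroup. By the theorem of Serre and Stark \cite{SeSt}, applied after rescaling $\tau_1$, they are linear combinations of unary theta series. Hence
$$
\phi_t=\sum_n\Theta_n(\Phi_n),\qquad
\Theta_n(\Phi)=\sum_{u,v\in\Q}\Phi(u,v)\,\mathbf e\bigl((nu^2+tv^2)\tau_1+2tvz\bigr).
$$
The first sum is over finitely many squarefree integers $n>0$, and $\Phi_n\in\mathcal S(\A_f^2)$ is even in $u$.

The functions $\Phi_n$ are determined by $\phi_t$. Indeed their values at rational points with $u\ne0$ can be read off from the Fourier coefficients, and these points are dense in $\A_f^2$. By Poisson summation, $\Theta_n$ intertwines the action of $\SL_2(\Q)$ on Jacobi forms with the Weil representation of the binary form $nu^2+tv^2$. That representation preserves evenness in $u$. So each $\Phi_n$ is fixed by $\Gamma_1$. By strong approximation it is fixed by $\iota^{-1}(\widehat\Gamma)$.

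The form $nu^2+tv^2$ is similar to the norm form of $\Q(\sqrt{-nt})$. Every imaginary quadratic field is ramified at some prime $p\not\equiv1\bmod4$, since otherwise its discriminant would be $\equiv3\bmod4$. Admissibility and Lemma \ref{local} at this prime give $\Phi_n=0$. Thus $\phi_t=0$.

The function $F(\tau;e_2)=\phi_0(\tau_1)$ may still be non--zero, so we use the remaining symmetries. For $U$ in a congruence subgroup of $\SL_2(\Z)$, equation \eqref{modular} gives
$$
a(T;Ue_2)=a({}^tUTU;e_2).
$$
We have just shown that this vanishes unless $Ue_2$ lies in the kernel of $T$. The vectors $Ue_2$ span infinitely many lines, so the polynomial $a(T;x)$ is zero for $T\ne0$. Hence $F$ is constant in $\tau$. Then $a(0;e_2)$ is a constant of weight one for $\Gamma_1$, so it is zero. The same identity now gives $a(0;x)=0$.
\end{proof}

\section{Intersection cohomology below the middle degree}

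The boundary of $X^*$ has codimension two. By the cosupport condition, restriction therefore gives injections
\begin{equation}\label{inj}
IH^i(X^*,\V_\lambda)\hookrightarrow H^i(X,\V_\lambda),\qquad i\le2 .
\end{equation}
The aim of this section is to describe their images.

\begin{theorem}\label{IH}
One has $IH^1(X^*,\V_\lambda)=0$ for all $\lambda$. If $\lambda_2=0$, assume that $M_{\lambda_1+2,1}(\Gamma)=0$. Then $IH^2(X^*,\V_\lambda)$ vanishes for $\lambda_1\ne\lambda_2$. For $\lambda_1=\lambda_2$ it lies in the span of the Humbert classes, together with the class of the Hodge line bundle if $\lambda=0$.
\end{theorem}

\subsection{Automorphic representations}
It suffices to work with complex coefficients. Let $K=U(2)\subset G(\R)$, and let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the complexified Cartan decomposition. By \cite{Lo,SaSt} and \cite{BC},
\begin{equation}\label{L2}
IH^i(X^*,\V_\lambda)_\C=\bigoplus_\pi\Hom_{G(\R)}\bigl(\pi,L^2(\Gamma\backslash G(\R))\bigr)\otimes H^i(\mathfrak g,K;\pi\otimes V_\lambda),
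\end{equation}
where $\pi$ runs over the irreducible unitary representations. The map \eqref{inj} sends a square integrable harmonic form to its de Rham class.

By Vogan and Zuckerman \cite{VZ}, see also \cite[\S1]{Ta}, only the following $\pi$ contribute in degrees $i\le2$.
\begin{itemize}
\item[(a)] The trivial representation, for $\lambda=0$. It gives $1$ and the class of the Hodge line bundle.
\item[(b)] For $\lambda=(a,0)$, the lowest weight module with lowest $K$--type $(a+3,1)$, and its complex conjugate. They contribute in bidegrees $(2,0)$ and $(0,2)$.
\item[(c)] For $\lambda=(a,a)$, one non--tempered representation $\pi_a$, with minimal $K$--type $\mu=(a+2,-a-2)$. It contributes in bidegree $(1,1)$. The space
$$
H^2(\mathfrak g,K;\pi_a\otimes V_\lambda)=\Hom_K(\Lambda^2\mathfrak p\otimes V_\lambda^\vee,\pi_a)
$$
is a line, spanned by a map with image $\mu$.
\end{itemize}
In particular $IH^1=0$. An occurrence of the lowest weight module in (b) is a square integrable element of $M_{a+2,1}(\Gamma)$, so (b) is excluded by our assumption. It remains to treat (c). We use the following consequence of the classification of the discrete spectrum.

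\begin{prop}\label{SK}
Let $\Pi$ be an irreducible constituent of the discrete spectrum of $\GSp_4(\A)$ such that $\Pi_\infty$ contains $\pi_a$. After a twist by a character of the similitude factor, $\Pi$ is a representation of $\operatorname{PGSp}_4=\SO(W)$ and is contained in a sum of theta lifts $\Theta(\sigma)$. Here each $\sigma$ is an irreducible cuspidal representation of the metaplectic group $\Mp_2(\A)$, and each $\Theta(\sigma)$ is irreducible and square integrable.
\end{prop}

\begin{proof}
We use Arthur's list of six types of parameters \cite{Ar,GT}. The infinitesimal character of $\pi_a$ is regular and integral. With such an infinitesimal character, the general and the Yoshida type are tempered at infinity, the Soudry type gives the modules in (b), and the Howe--Piatetski-Shapiro type does not occur. Since $\Pi$ is not a character, it has Saito--Kurokawa type.

After a twist, $\Pi$ therefore lies in the near equivalence class attached to a cuspidal representation of $\operatorname{PGL}_2(\A)$. The part of the discrete spectrum in such a class is the sum of the theta lifts of the corresponding Waldspurger packet on $\Mp_2$. See \cite{PS} for the cuspidal spectrum and \cite{Ga} for the whole discrete spectrum.
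\end{proof}

\subsection{Theta lifts and Humbert classes}

\begin{proof}[Proof of Theorem \ref{IH}]
We must show that the summand of $\pi_a$ in \eqref{L2} lies in the span of the Humbert classes.

Choose an orthonormal basis $e_1,e_2,e_3,f_1,f_2$ of $W_\R$ adapted to $K$, with $f_1,f_2$ negative. The Fock model of the archimedean Weil representation is
$$
\mathcal F=\C[z_1,z_2,z_3,y_1,y_2],
$$
and $K$ acts on it through $\SO(3)\times\SO(2)$. The $K$--type $\mu$ is the space $\mathcal H$ of harmonic polynomials of degree $a+2$ in $z$. The $\mu$--isotypic part of $\mathcal F$ is $\mathcal H\cdot\C[z\cdot z,\,y\cdot y]$.

Up to normalization, the raising and lowering operators of $\mathfrak{sl}_2$ act by $z\cdot z+\Delta_y$ and $y\cdot y+\Delta_z$. By induction on the degree, the $\mu$--isotypic part is therefore generated by $\mathcal H$ under $\mathfrak{sl}_2$.

Let $\omega$ be a harmonic form in the summand of $\pi_a$. It is determined by a $K$--map $F$ from $\mathcal H$ to the $\pi_a$--isotypic part of $L^2(\Gamma\backslash G(\R))$. The quotient $\Gamma\backslash G(\R)$ is a component of an adelic quotient of $\GSp_4$ modulo the positive scalars. Extend the functions in the image of $F$ by zero and apply Proposition \ref{SK}. The twists are trivial on $G$. We find that these functions are sums of restrictions to $G(\R)$ of theta lifts
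$$
\theta(\Phi\otimes\Phi_f,h)(g)=\int_{\SL_2(\Q)\backslash\Mp_2(\A)}\theta(g',g;\Phi\otimes\Phi_f)\,\overline{h(g')}\,dg'.
$$
Here $\Phi\in\mathcal F$, $\Phi_f\in\mathcal S(W(\A_f))$ and $h\in\sigma$. We keep only those $\sigma$ for which $\Theta(\sigma)_\infty$ contains $\pi_a$. Then $\Theta(\sigma)$ is $\pi_a$--isotypic under $G(\R)$, since $\pi_a$ is stable under conjugation by $\GSp_4(\R)$.

Averaging over $\Gamma$, we may take $\Phi_f$ to be $\Gamma$--invariant. Averaging over $K$, we may take $\Phi$ to be $\mu$--isotypic. We then move the operators of $\mathfrak{sl}_2$ onto $h$ by partial integration. This shows that $F$ is a finite sum of maps
\begin{equation}\label{lift}
\mathcal H\ni\Phi\longmapsto\theta(\Phi\otimes\Phi_f,h).
\end{equation}
We may assume that $F$ is one such map.

Now consider the Schwartz form of Kudla--Millson \cite{KM} and Funke--Millson \cite{FM}. Up to a constant, it is given in the Fock model by
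$$
\varphi_a=\sum z_\alpha z_\beta z_{\gamma_1}\cdots z_{\gamma_a}\ \omega_{\alpha1}\wedge\omega_{\beta2}\otimes[e_{\gamma_1}\cdots e_{\gamma_a}]
\ \in\ \Hom_K(\Lambda^2\mathfrak p\otimes V_{a,a}^\vee,\mathcal F).
$$
The indices run from $1$ to $3$, the $\omega_{\alpha k}$ are dual to the vectors $e_\alpha\otimes f_k\in\mathfrak p$, and the bracket denotes harmonic projection. The values of $\varphi_a$ are polynomials of degree $a+2$ in $z$. For the isotropic vector $u=e_1+ie_2$, its value on $(u\otimes f_1)\wedge(u\otimes f_2)\otimes u^a$ is a non--zero multiple of $(z_1+iz_2)^{a+2}$. So the component of $\varphi_a$ in $\mathcal H$ is non--zero.

By (c), the components of $\varphi_a$ in the other $K$--types are killed by every $K$--map to $\pi_a$. Hence the harmonic form attached to \eqref{lift} is, up to a non--zero constant,
\begin{equation}\label{omega}
\omega=\int\theta(g';\varphi_a\otimes\Phi_f)\,\overline{h(g')}\,dg' .
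\end{equation}
Here $\theta(g';\varphi_a\otimes\Phi_f)$ is a closed $2$--form on $X$ with values in $\V_{a,a}$.

Let $\eta$ be a closed compactly supported $4$--form on $X$ with values in $\V_{a,a}^\vee$. The main theorems of \cite{KM} and \cite{FM} say that
$$
g'\longmapsto\int_X\eta\wedge\theta(g';\varphi_a\otimes\Phi_f)
$$
is a holomorphic modular form of weight $a+5/2$. They also say that its Fourier coefficients of positive index are linear combinations of the pairings of $\eta$ with Humbert classes.

Suppose that all these pairings vanish. Then the modular form is constant, hence zero, and \eqref{omega} gives $\int_X\eta\wedge\omega=0$. By Poincar\'e duality, the class of $\omega$ in the finite--dimensional space $H^2(X,\V_{a,a})_\C$ lies in the span of the Humbert classes.
\end{proof}

\section{Proof of the Main Theorem}

\subsection{From relative to absolute}
By Theorem \ref{vanishing}, the following statement contains Theorem \ref{MT}.

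\begin{theorem}\label{main}
Let $\Gamma$ be a neat congruence subgroup, and assume that $M_{j,1}(\Gamma)=0$ for $2\le j\le m+2$. Then every smooth projective toroidal compactification $Y$ of $\ca^m$ has a Chow--K\"unneth decomposition and satisfies the standard conjecture $B$.
\end{theorem}

\begin{proof}
By Proposition \ref{decomp}, $h(Y)$ is the sum of a motive without cohomology and of motives $h(Q)$ with $Q$ elementary. Fix such a $Q$, with support $Z$, degree $w$ and local system $\cl$. By Lemmas \ref{criterion}, \ref{split} and \ref{dual}, it suffices to show that
$$
H^{w+i}(h(Q))=IH^i(Z,\cl)
$$
consists of algebraic classes for $i\ne\dim Z$.

An ample class on $X^*$ gives a morphism $Q\otimes\LL\to Q$, and it satisfies hard Lefschetz on $IH^*(Z,\cl)$ by \cite{BBD}. So we may assume $i<\dim Z$. Since $f$ is smooth over $X$, either $Z=X^*$ or $Z$ lies in the boundary. If $Z$ is a point there is nothing to prove.

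\medskip
{\sl Case 1: $Z$ is a boundary curve.} Here $i=0$. Let $s$ be the generic point of $Z$, and let $\xi\in IH^0(Z,\cl)$. This is a flat section of $\cl$.

The stalk $Q_s$ is a summand of a sum of motives $h(B'^n)\otimes\LL^r$, where $B'$ is an elliptic curve with non--constant $j$--invariant over a finite extension of $k(s)$. The monodromy of $B'$ is Zariski dense in $\SL_2$. So the flat sections of $H^*(B'^n)$ are polynomials in the classes of the zero sections and the diagonals. Hence $\xi=0$ if $w$ is odd, and otherwise $\xi$ is the class of a morphism $\LL^{w/2}\to Q_s$.

Spread this morphism out over a dense open $U\subset Z$. Since $Q$ vanishes outside $Z$, adjunction gives a morphism $\LL^{w/2}\to Q$ over $X^*\setminus(Z\setminus U)$. The unit motive of $X^*$ has weights $\le0$, so the morphism extends to $X^*$ by \eqref{extend}. We obtain an algebraic class of $h(Q)$ which agrees with $\xi$ over $U$. It is therefore equal to $\xi$.

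\medskip
{\sl Case 2: $Z=X^*$.} Here $i\le2$. The projection $\rho:P\to Q$ induces a split surjection $R^wp_*\Q\to\cl$ of local systems on $X$. Given $\xi\in IH^i(X^*,\cl)$, choose a lift
$$
\tilde\xi\in IH^i(X^*,R^wp_*\Q)\subset H^i(X,R^wp_*\Q)\subset H^{w+i}(\ca^m).
$$
The constituents $\V_\lambda$ of $R^wp_*\Q$ have $\lambda_1\le m$, so Theorem \ref{IH} applies to all of them. Together with Lemma \ref{humbert}, it shows that $\tilde\xi$ is the class of an algebraic cycle on $\ca^m$.

Take the closure of this cycle in $Y$ and apply $\rho$. The result is an algebraic class of $h(Q)$ with the same image in $H^i(X,\cl)$ as $\xi$. By the injectivity \eqref{inj} it equals $\xi$.
\end{proof}

\subsection{Consequences and limitations}

\begin{cor}\label{cor}
Let $\Gamma$ be neat and admissible. For every $\lambda$ there is a Chow motive whose cohomology is $IH^3(X^*,\V_\lambda)$, placed in the single degree $\lambda_1+\lambda_2+3$.
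\end{cor}

\begin{proof}
Take $m=\lambda_1$ and $w=\lambda_1+\lambda_2$, so that $\V_\lambda$ occurs in $R^wp_*\Q$. It then occurs in the local system $\cl$ of an elementary summand $Q$ with support $X^*$ and degree $w$.

By Lemma \ref{humbert}(1), applied to $\ca^{2m}$, every endomorphism of $\cl$ is algebraic at the generic point. Since the generic stalk of $Q$ is simple, $\End(\cl)$ is a division algebra. Hence $\cl=\V_\lambda$. Now take the good summand of degree $w+3$ which Lemma \ref{split} provides in $h(Q)$.
\end{proof}

\begin{rem}\label{limit}
Among principal congruence subgroups Theorem \ref{vanishing} is sharp. Suppose that $N$ is divisible by $4$ or by a prime $p\equiv3\bmod4$, and let $E$ be $\Q(i)$ or $\Q(\sqrt{-p})$ accordingly. The theta series
$$
\sum_{y\in\mathcal O_E^2}(y_1x_1+y_2x_2)^j\ \mathbf e\bigl(|y_1|^2\tau_1+2\operatorname{Re}(y_1\bar y_2)z+|y_2|^2\tau_2\bigr)
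$$
belongs to $M_{j,1}(\Gamma(N))$, and it is non--zero when $12$ divides $j$. Square integrable forms of this weight give classes in $IH^2$ which are not of Hodge type $(r,r)$, so they cannot be split off as Lefschetz motives. Proposition \ref{decomp} and the treatment of case (c) in section 6 hold at every neat level, and these classes are the only remaining obstacle. We do not know how to construct the correspondences which separate them from their Lefschetz images.
\end{rem}

\end{document}
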